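# A 3/2-Approximation for Demand Strip Packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time algorithm for Demand Strip Packing with approximation ratio 3/2. The best previous ratio was 3/2 + ε for every fixed ε > 0. No ratio below 3/2 is possible unless P = NP.

## 1. Introduction

An instance of Demand Strip Packing (DSP) consists of an integer $W$ and $n$ items. Item $i$ has a positive integer width $w_i\le W$ and a positive integer height $h_i$. A *schedule* assigns it an interval $[x_i,x_i+w_i)\subseteq[0,W)$ with $x_i$ an integer. The *load* at $t$ is the total height of the items covering $t$, and the *peak* is the maximum load. We write OPT for the minimum peak.

**Previous results.** A reduction from Partition shows that every ratio below 3/2 is NP-hard to achieve [1, 5]. Gálvez, Grandoni, Jabal Ameli and Khodamoradi [1], and independently Deppert, Jansen, Khan, Rau and Tutas [2], obtained ratio 5/3 + ε. The paper [1] also obtains ratio 3/2 for squares and for items of bounded aspect ratio.

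Eberle, Hommelsheim, Rau and Walzer [3] improved the general ratio to 3/2 + ε. This is the best known polynomial-time bound; see the recent accounts in [6, 7]. Their running time is at least exponential in 1/ε, so taking ε small does not give ratio 3/2 in polynomial time. In pseudo-polynomial time, Jansen, Rau and Tutas [4] obtain ratio 5/4 + ε.

**New results.**

**Theorem 1.** *There is a deterministic polynomial-time algorithm that computes, for every DSP instance, a schedule of peak at most $\frac32\mathrm{OPT}$.*

**Corollary 2.** *Consider parallel jobs, each needing a given number of not necessarily adjacent machines for a given integer time. In polynomial time one can schedule them on $\lfloor 3m/2\rfloor$ machines with makespan at most the optimal makespan on $m$ machines.*

The connection used in Corollary 2 is from [4]. The exponent of our running time is a very large absolute constant.

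**Method.** We call an instance *rigid* if almost all of its area lies in items that are high or very wide. Rigid instances are scheduled directly, without rounding (Section 3).

For all other instances, we show that the items, apart from narrow low ones, can be glued into a constant number of blocks that fit under $\frac32\mathrm{OPT}$ (Sections 4 and 5). The main new step is a way to round the assignment of narrow high items to slots. It preserves the total width exactly and shortens at most two slots. Lengthening a slot does no harm, and the items crossing a shortened slot have small total height. This leaves enough room to absorb every rounding error.

The proofs are self-contained, but several ideas come from earlier work:

- linear grouping [8, 9];
- inserting narrow items greedily by an area argument [1, 3];
- exploiting the small total height of the items that cross a high item [1, 3];
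- opening a narrow gap for leftover items [2, 3, 10].

Lemma 5(a) is related to Lemma 1.5 of [6].

## 2. Preliminaries

We prove the following statement.

**Proposition 3.** *There is a polynomial-time procedure that, given an instance and an integer $H\ge1$, either returns a schedule of peak at most $3H/2$ or fails. It does not fail if $\mathrm{OPT}\le H$.*

Binary search finds an $H$ for which the procedure succeeds and such that either $H=1$ or it fails for $H-1$. Then $H\le\mathrm{OPT}$, which gives Theorem 1. Binary search on $W$ with $H=m$ gives Corollary 2.

We may use fractional starting times and round them down at the end. Indeed, an item that covers $[k,k+1)$ after rounding covered all points just before $k+1$ before rounding.

Scale so that $W=H=1$. The procedure fails at once if some height or the total area exceeds 1. It also fails if the construction below does not produce a valid schedule of peak at most 3/2. For the analysis, fix a *reference schedule* of peak at most 1.

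For a set $S$ of items, $w(S)$ and $h(S)$ denote its total width and total height. We use two facts repeatedly:

- Pairwise overlapping intervals have a common point. So items that pairwise overlap in the reference schedule have total height at most 1.
- Two items of total width greater than 1 overlap, and an item of width at least $1-x$ covers $[x,1-x)$.

**Lemma 4.** *Suppose we are given an interval $[x,y)$, a capacity $\kappa\ge0$, and items of width at most $\omega$ and height at most $\chi$. In polynomial time we can schedule some of them inside $[x,y)$ with load at most $\kappa$, so that either all are scheduled or the load exceeds $\kappa-\chi$ throughout $[x,y-\omega)$.*

*Proof.* At time $x$, and then at each completion time before $y-\omega$, start unscheduled items for as long as one fits. ∎

Put $\gamma=10^{-4}$. An item is *light* if its height is at most $0.4$ and its width is at most $1-\gamma$. The instance is *rigid* if the light items have total area at most $\gamma^2$, and *flexible* otherwise.

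## 3. Rigid instances

Divide the items into four types.

| Type | Width | Height |
|---|---|---|
| wide | $>1-\gamma$ | any |
| big | $\le1-\gamma$ | $>0.4$ |
| flat | in $(\gamma,1-\gamma]$ | $\le0.4$ |
| small | $\le\gamma$ | $\le0.4$ |

Let $a\le1$ be the total height of the wide items. Let $F$ be the set of wide and flat items. The flat items have total height at most $\gamma$, so $h(F)\le a+\gamma$.

By Lemma 4, the small items fit in a *small box* of width $2\gamma$ and height $1/2$: otherwise their area would exceed $0.1\gamma>\gamma^2$. In the reference schedule, at most two big items cover any point.

### 3.1 Two lemmas

For $0\le t<1/2$, let $X_t$ be the set of items of $F$ of width at least $1-t$. They all cover $[t,1-t)$, so $h(X_t)\le1$.

**Lemma 5.** *Let $0\le t<1/2<\tau$. Let $Y$ be a set of big items of height at least $\tau$ with $w(Y)>t$.*

*(a) We have $\tau+h(X_t)\le3/2$.*

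*(b) Let $q\notin Y$ be a big item with $w_q>t$ that overlaps an item of $Y$ in the reference schedule. Then $\tau+h_q+h(X_t)\le3/2$.*

*Proof.* We argue in the reference schedule. The items of $Y$ are disjoint, so each item of $X_t$ overlaps one of them. Let $y_1$ be the last item of $Y$ starting at or before $1/2$, and $y_2$ the first starting after $1/2$. One of the two may not exist.

Each item of $X_t$ contains $1/2$ and therefore overlaps $y_1$ or $y_2$. Hence $h(X_t)\le2(1-\tau)$. Since $2-\tau<3/2$, this proves (a).

In (b) we have $\tau+h_q\le1$, so we may assume $h(X_t)>1/2$. Then no item of $Y$ meets $[t,1-t)$, whereas $q$ does. Thus $q$ overlaps every item of $X_t$, and it overlaps $y_1$ or $y_2$. As before, $h_q+h(X_t)\le2(1-\tau)$. ∎

**Lemma 6.** *Let $4\gamma\le y\le14\gamma$, and start each $i\in F$ at $\min(y,1-w_i)$. Let $R$ be a set of big items with $w(R)\le1$, placed consecutively from 0 by nonincreasing height. Then the load is at most $3/2$ everywhere and at most 1 on $[0.9,1)$.*

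*Proof.* Fix $t$. Let $\tau$ be the height of the item of $R$ covering $t$, or 0 if there is none. If $\tau>0$, the set $Y$ of items of $R$ of height at least $\tau$ has $w(Y)>t$.

If $t<y$, the items of $F$ covering $t$ lie in $X_t$. Use $h(X_t)\le1$ if $\tau\le1/2$, and Lemma 5(a) otherwise.

If $t\ge y$ and $\tau>0$, then $w(Y)>4\gamma$. So some item of $Y$ meets $[\gamma,1-\gamma)$ in the reference schedule, and $\tau+a\le1$. This inequality also holds if $\tau=0$. The load is therefore at most $1+\gamma$.

If $t\ge0.9$, the items of $F$ covering $t$ have width greater than $0.85$. They cover $[0.15,0.85)$ in the reference schedule. If $\tau>0$, then $w(Y)>0.6$, so some item of $Y$ meets that interval. Hence the load at $t$ is at most 1. ∎

### 3.2 The schedule

Call a big item *solo* if its height is at least $0.6$, and *half* otherwise. In the reference schedule, a solo item overlaps no other big item. Let $v$ be 1 minus the total width of the solo items. The half items lie in a set $U$ of measure $v$, so their total width is at most $2v$.

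**Case 1: $v\le1/50$.**

Apply Lemma 6 to the big items of height greater than $1/2$. The other big items have total width at most $0.04$. Place them and the small box side by side in $[0.9,1)$.

**Case 2: $a>1/4$.**

In the reference schedule, no point of $[\gamma,1-\gamma)$ is covered by two big items. So the big items have total width at most $1+2\gamma$. A big item wider than $\gamma$ overlaps every wide item. Such items therefore have height at most $1-a$ and are pairwise disjoint.

Consider the big items of height at most $1/2$ and width at most $20\gamma$. Add them to a set $D$ one at a time, until $w(D)\ge2\gamma$ or none remain. Then $w(D)\le22\gamma$. Let $R$ consist of the big items outside $D$. If $w(R)\le1$, apply Lemma 6 and place $D$ and the small box side by side in $[0.9,0.95)$.

Suppose instead that $e=w(R)-1>0$. Then $e\le2\gamma$ and $w(D)<2\gamma$. So every item of $R$ of height at most $1/2$ is wider than $20\gamma$. Let $R^-$ be the set of these items, let $R^+=R\setminus R^-$, and put $z=w(R^+)$. Both sets have total width at most 1, so both are nonempty. Let $p\in R^-$ be a lowest item of $R$.

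*Case 2a: $z\le14\gamma$.* Schedule $F$ and $R^+$ by Lemma 6 with $y=14\gamma$. Place $R^-$ consecutively on $[z-e,1)$, with $p$ first. We check the load at each $t\ge z-e$.

- Let $t<z$, and let $\tau$ be the height of the item of $R^+$ covering $t$. The set $Y$ of items of $R^+$ of height at least $\tau$ has $w(Y)>t$, while $w(R^-)\ge1-t$. So some $q\in R^-$ overlaps an item of $Y$ in the reference schedule. We have $w_q>t$ and $h_q\ge h_p$. By Lemma 5(b), the load is at most $\tau+h_p+h(X_t)\le3/2$.
- For $z\le t<y$, the load is at most $1/2+h(X_t)\le3/2$.
- For $t\ge y$, it is at most $(1-a)+h(F)\le1+\gamma$.

The items of $F$ covering a point of $[1-4\gamma,1)$ are wider than $1-18\gamma$. In the reference schedule they overlap every item of $R^-$. So the load on this interval is at most 1. Place $D$ and the small box there.

*Case 2b: $z>14\gamma$.* Move items of width at most $\gamma$ from $R$ to a new set $D'$, lowest first, until $w(R)\le1$. This is possible because the wider items have total width at most 1. We have $w(D')\le3\gamma$.

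Let $\tau$ be the height of the last item moved. Just before that move we had $w(R)>1$, so two items of $R$ overlapped in the reference schedule. One of them had width at most $\gamma$, and hence height at least $\tau$. Thus $\tau+h_p\le1$.

Apply Lemma 6 with $y=4\gamma$, placing $p$ last. Put $D$ and the small box in $[0.9,0.95)$, and put $D'$ consecutively in $[1-3\gamma,1)$.

No item of $R$ other than $p$ meets $[1-3\gamma,1)$. The items of $F$ meeting it are wider than $1-7\gamma$. Since $z>14\gamma$, some item of $R^+$ meets $[7\gamma,1-7\gamma)$ in the reference schedule, so these items of $F$ have total height less than $1/2$. The load on $[1-3\gamma,1)$ is therefore at most $\tau+h_p+1/2\le3/2$.

**Case 3: $v>1/50$ and $a\le1/4$.**

Call a half item *thin* if its width is at most $\gamma$. Add thin items of height at most $1/2$ to a set $D$ until $w(D)\ge\gamma$ or none remain. Then $w(D)\le2\gamma$.

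The reference intervals of the half items can be coloured with two colours so that intervals of one colour are disjoint. Hence the half items that are not thin can be split into two rows, each of total width at most $v$. There are only constantly many such items, so we find a split by enumeration.

Add the thin items outside $D$ to the first row until some item $j$ does not fit. Put all later ones in the second row. They fit because the half items have total width at most $2v$. Put $j$ there too if it fits, which it does whenever $w(D)\ge\gamma$. So if $j$ is left over, then $D$ contains every thin item of height at most $1/2$, and $h_j>1/2$.

Start all items of $F$ at 0. Place the solo items consecutively on $[0,1-v)$. Start both rows at $1-v$, each sorted by nonincreasing height. The load is at most $1.2+1/4+\gamma<3/2$, and it is nonincreasing on $[1-v,1)$.

For $0<x\le5\gamma$, write the load at $1-x$ as $\alpha+\beta+f$. Here $\alpha\ge\beta\ge0$ come from the two rows, and $f$ comes from items of $F$ wider than $1-x$.

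*For $x=5\gamma$, we have $\alpha+\beta+f\le1$.* This is clear if $\alpha=0$. Otherwise consider the reference schedule:

- The half items of height at least $\alpha$ have total width greater than $v-x$. They cover a subset of $U$ of measure greater than $(v-x)/2>4x$.
- If $\beta>0$, those of height at least $\beta$ have total width greater than $2(v-x)$. They cover $U$ twice, except on a set of measure at most $2x$.
- The items counted in $f$ all cover $[x,1-x)$.

So some point has reference load at least $\alpha+\beta+f$, as claimed. We can therefore place $D$ and the small box in $[1-5\gamma,1-\gamma)$.

If $j$ is left over, place it on $[1-x,1)$, where now $x=w_j$. We have $\alpha\le1/2$. Otherwise the items higher than $1/2$ would have total width greater than $(1-v)+(v-x)+x=1$. It remains to show that $\beta+f+h_j\le1$.

In the reference schedule, $j$ overlaps all items counted in $f$. This settles the case $\beta=0$. If $\beta>0$, the row items of height at least $\beta$ have total width greater than $2(v-x)$. So one of them, $q$, overlaps $j$. Then $h_q<1/2$, and since $q\notin D$, it is not thin. Thus $w_q>x$, and $q$ also overlaps all items counted in $f$. Hence $h_q+f+h_j\le1$.

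This proves Proposition 3 for rigid instances.

## 4. Flexible instances: the algorithm

Fix the absolute constants
$$g_0=10^{-14},\qquad s=10^{-15},\qquad c=10^{-16},\qquad \delta=10^{-17},\qquad \varepsilon=10^{-18}.$$

For $1\le k\le2\varepsilon^{-5}$, put $\mu_k=2^{-k}\varepsilon^5$. Then
$$\sum_k\mu_k\,h(\{i:w_i>\mu_k\})\le\sum_i2w_ih_i\le2.$$
So we can choose $\mu=\mu_k$ with $\mu\,h(\{i:w_i>\mu\})\le\varepsilon^5$.

An item is *long* if its width exceeds $\mu$. Any other item is a *pin* if its height exceeds $1/2-\varepsilon$, and *sand* otherwise. Define
$$B=1+\lceil h(\text{long items})\rceil,\qquad K=2B/\varepsilon^2,\qquad N=2BK,$$
$$\lambda=\frac{\mu}{100N},\qquad\rho=\frac{\lambda}{10},\qquad\nu=\frac{\rho}{10K},\qquad M=\frac4\nu+10K^2.$$
We have $\mu B\le2\varepsilon^5$ and $\mu K\le4\varepsilon^3$. All these parameters are bounded above and below by positive absolute constants.

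### 4.1 Gluing the long items

Put $\eta=\varepsilon^2/B$. Sort the long items of height at most $\eta$ by nonincreasing width. Cut this list into groups $\Gamma_1,\Gamma_2,\dots$ of total height in $[\varepsilon,\varepsilon+\eta]$, except that the last may be lower. There are at most $B/\varepsilon$ groups.

The group $\Gamma_1$ forms one *stack*. Cut every other group into consecutive stacks of total height in $[\eta,2\eta]$, except that the last in each group may be lower. We treat a stack as one item, with the total height and the maximum width of its members.

The *beams* are the stacks together with the remaining long items. There are at most $B/\eta+B/\varepsilon\le BK$ beams.

**Lemma 7.** *The beams can be scheduled so that, at every point, their load exceeds the reference load of the long items by at most $5\varepsilon$.*

*Proof.* Leave the unstacked items in place. Put $\Gamma_1$ anywhere, at a cost of at most $2\varepsilon$.

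To place $\Gamma_{k+1}$, let $\kappa=h(\Gamma_{k+1})/h(\Gamma_k)\le1+\varepsilon$. Let $A(x)$ be the total height of the items of $\Gamma_k$ whose reference start is at most $x$. Start the $l$-th stack of $\Gamma_{k+1}$ at the least $x$ for which $\kappa A(x)$ is at least the total height of the first $l$ stacks. The total height $A'(x)$ of the stacks started by time $x$ satisfies
$$\kappa A(x)-2\eta\le A'(x)\le\kappa A(x).$$

Let $\omega$ be the least width in $\Gamma_k$. The stacks have width at most $\omega$, so they end by time 1. Their load at $t$ is at most
$$A'(t)-A'(t-\omega)\le\kappa\bigl(A(t)-A(t-\omega)\bigr)+2\eta.$$
Here $A(t)-A(t-\omega)$ is at most the reference load of $\Gamma_k$ at $t$. Summing over $k$, the total excess is at most $2\varepsilon+\varepsilon+2\eta B/\varepsilon=5\varepsilon$. ∎

### 4.2 Gluing the pins

The *rounded height* of a pin $i$ is the least multiple of $\varepsilon$ that is at least $\max(h_i,1/2+\varepsilon)$. Fix a list of the pins sorted by rounded height. A *row* is a set of pins, treated as one item with their total width and their maximum height.

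**Theorem 8.** *In a flexible instance, the pins can be partitioned into at most $5K$ rows such that:*

1. *the list of pins can be cut into at most $M$ segments, each contained in one row;*
2. *the beams and rows have a schedule of peak at most $3/2$.*

We prove this in Section 5. Given the theorem, the algorithm enumerates the polynomially many partitions into at most $5K$ rows that satisfy condition 1. For each, it schedules the constantly many beams and rows optimally.

For that step it suffices to try all starting times that are sums of subsets of their widths. To see this, take any schedule and process its items by starting time. Move each to the latest new completion time of the items that originally ended by its start, or to 0 if there are none. No item moves right, and disjoint items stay disjoint. So the peak does not increase.

### 4.3 Adding the sand

Take a schedule of the beams and rows of peak at most 3/2. Unpack it by starting the members of each stack together and placing the members of each row consecutively by nonincreasing height.

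The resulting load $f$ is at most 3/2. The absolute values of its jumps sum to at most $2B+10K\le11K$. So we can cut $[0,1)$ into at most $25K/\varepsilon$ intervals, on each of which $f$ varies by at most $\varepsilon/2$.

On each interval in turn, apply Lemma 4 to the remaining sand. As capacity, use 3/2 minus the maximum of $f$ on that interval.

Suppose some sand remains at the end. Then the total load exceeds
$$\tfrac32-\tfrac\varepsilon2-\bigl(\tfrac12-\varepsilon\bigr)=1+\tfrac\varepsilon2$$
outside a set of measure at most $25K\mu/\varepsilon\le100\varepsilon^2$. The total area then exceeds $(1+\varepsilon/2)(1-100\varepsilon^2)>1$, a contradiction.

Thus Theorem 8 implies Proposition 3 for flexible instances.

## 5. Proof of Theorem 8

This section is an existence proof, so it may use the reference schedule freely.

### 5.1 The base schedule

Remove the sand, schedule the beams by Lemma 7, and leave the pins in their reference positions. At most two pins cover any point. Call a pin *low* if its rounded height is $1/2+\varepsilon$, and *high* otherwise. A high pin overlaps no other pin.

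Cut $[0,1)$ into at most $2B/\varepsilon$ *cells*, so that in each cell the beams with an endpoint in its interior have total height at most $\varepsilon$. To do so, scan the beam endpoints and cut whenever the height accumulated since the last cut exceeds $\varepsilon$. If $b$ is the total height of the beams meeting a cell, then for every $t$ in that cell,
$$b+(\text{reference load of the pins at }t)\le1+6\varepsilon. \tag{1}$$

A pin contained in a cell is *inner*. The others are *boundary pins*, and there are at most two of them per cut. Rearrange the inner pins of each cell as follows.

1. Colour the low pins meeting the cell so that pins of one colour are disjoint. Use one colour if no two of them overlap in the cell, and two otherwise.
2. Take the stretch from the first to the last inner high pin, and cut it at the endpoints of the high pins. No pin crosses these points. Permute the parts so that the inner high pins form one run, sorted by rounded height.
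3. On each side of this run, and for each colour, push the inner low pins together, starting at the first of them. If there is no run, do this once for the whole cell.

High pins still overlap no other pin, and low pins of one colour are still disjoint.

The inner pins of a cell now form at most $1/(2\varepsilon)+4$ contiguous runs, each of a single rounded height. Call these runs *slots*. A slot $J$ has an interval and a height $h_J$, which is the rounded height of its pins. It is *high* if its pins are high. There are at most $K$ slots and boundary pins altogether.

The beams, slots and boundary pins form the *base schedule*. It has at most $N$ pieces. Let $\Pi$ be its load, and let $C(J)$ be the set of beams meeting the slot $J$. Then
$$\Pi\le1+\delta,\qquad h(C(J))\le1+\delta-h_J. \tag{2}$$
Indeed, rounding adds at most $2\varepsilon$ to a pin. So (1) gives the second bound, and it gives the first at points covered by at most one pin. Two pins can cover a point only in a cell with two colours. There (1) gives $b\le8\varepsilon$, so $\Pi\le1+10\varepsilon=1+\delta$.

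The pins have total width at most 2. Together with Lemma 7, this gives
$$\int_0^1\Pi\le1-\operatorname{area}(\text{sand})+9\varepsilon. \tag{3}$$

### 5.2 Two ways to lower the load locally

All positions in this subsection refer to the base schedule.

A point of $[0,1]$ is *generic* if it is at distance at least $\lambda$ from 0, from 1, and from every endpoint of a piece. The other points have measure at most $(2N+2)\cdot2\lambda<\mu/8$.

A set $G$ of beams is *removable* at a generic point $t_0$ if each of its beams covers $t_0$ and has width at most $\max(t_0,1-t_0)-\lambda$. Such beams can be rescheduled to avoid $(t_0-\lambda,t_0+\lambda)$. For a set $C$ of beams, let $r(C)$ be the largest total height of a subset that is removable at some generic point.

Let $V$ be the set of beams wider than $1-\mu$. Each of them covers $[\mu,1-\mu]$. Put $I=[2\mu,1-2\mu]$.

**Lemma 9.** *Let $C$ be a set of beams, and let $|t-t'|\le\rho$. The beams of $C\setminus V$ that cover $t$ but not $t'$ have total height at most $2r(C)$.*

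*Proof.* By symmetry assume $t'<t$. These beams start in $[t-\rho,t]$ and have widths in $(\mu,1-\mu]$. We split them into two removable sets.

For those ending by $1-\mu/2$, if there are any, choose a generic $t_0\in[t,t+\mu/8]$. They cover $t_0$, and their widths are at most $1-\mu/2-t+\rho\le1-t_0-\lambda$.

For the others, choose a generic $t_0\in[1-5\mu/8,1-\mu/2]$. They cover $t_0$, and their widths are at most $1-\mu\le t_0-\lambda$. ∎

The next lemma is the only place where flexibility is used.

**Lemma 10.** *There are a generic point $t_0$, a number $g\in[g_0,0.4]$, and a set $G$ of beams covering $t_0$ such that*
$$h(G)\le g,\qquad\Pi(t_0)-h(G)\le1+\delta-g.$$
*Moreover, the beams of $G$ can be rescheduled inside $I$ so as to avoid $(t_0-\lambda,t_0+\lambda)$.*

*Proof.* Call a beam light if its height is at most $0.4$ and its width is at most $1-\gamma$. The stacks are consecutive in width order and have height at most $2\varepsilon$. So all long light items lie in light beams, except possibly those of one stack. By (3) and flexibility,
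$$\int_0^1(1-\Pi)^++\operatorname{area}(\text{light beams})\ge\gamma^2-11\varepsilon.$$

A light beam of width $w$ is *available* at $t$ if it covers $t$ and $w+3\mu\le\max(t,1-t)$. The last inequality fails on an interval of length $(2w+6\mu-1)^+$. So the beam is available on a set of measure at least $\min(w,1-w-6\mu)\ge\gamma w/2$.

Let $u(t)$ be $(1-\Pi(t))^+$ plus the total height of the beams available at $t$. Then $u\le2$ and $\int u\ge\gamma^3/3$. Hence $u(t_0)\ge2g_0$ at some generic point $t_0$.

If $\Pi(t_0)\le1-g_0$, take $G=\emptyset$ and $g=g_0$. Otherwise let $G$ be an inclusion-minimal set of beams available at $t_0$ with $h(G)\ge g_0$, and put $g=h(G)$. Either $G$ is a single light beam or $g<2g_0$, so $g\le0.4$.

If $t_0\ge1/2$, start the beams of $G$ at $2\mu$. Otherwise end them at $1-2\mu$. ∎

### 5.3 Choosing donor slots

Add $3K^2$ dummy pins of width zero to every high slot. They ensure that the choices below are possible, and we delete them at the end. Call a pin in a slot *tiny* if its width is at most $\nu$.

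**The first donor.** A slot is *upper* if $h_J>1/2+c$. Mark the $2K^2$ widest tiny pins in upper slots. Some upper slot $J_1$ contains $2K$ marked pins, which we call its *spares*. Put $H_1=h_{J_1}$ and $C_1=C(J_1)$. If there is no upper slot, then $J_1$ does not exist, and we put $H_1=1$ and $C_1=\emptyset$.

**The second donor.** A slot is *middle* if
$$1/2+2s<h_J\le1-s\quad\text{and}\quad h_J<H_1.$$
Middle slots are upper. Among the unmarked tiny pins in middle slots, mark the $K^2$ widest. Some middle slot $J_2$ contains $K$ of these, which we call its spares. Put $H_2=h_{J_2}$ and $C_2=C(J_2)$. If there is no middle slot, then $J_2$ does not exist.

Call the unmarked tiny pins of positive width *free*. By construction:

- Every spare of $J_1$ is at least as wide as every spare of $J_2$ and every free pin in an upper slot.
- Every spare of $J_2$ is at least as wide as every free pin in a middle slot.

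Whether a slot is upper or middle depends only on its height.

### 5.4 Reassigning the pins

This step uses a threshold $\theta\ge1/2+c$, chosen in Section 5.6. A slot is *active* if $h_J>\theta$, and *passive* otherwise.

For each rounded height, lay the free pins of that height along a line in list order. Cut the line into one half-open interval per slot of that height, whose length is the total width of the free pins in that slot. Reassign each free pin to the slot whose interval contains its left endpoint.

The width of a slot's contents changes by at most the largest width of a free pin of its height. If we also remove its last free pin, when it has one, the contents are no wider than they were originally. Now proceed as follows.

- From each passive slot, move the last free pin, if there is one, to a new row called the *tray*. The slot keeps its original length.
- Set the length of each active slot equal to the width of its contents.

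The tray has width at most $K\nu$ and height at most $\theta$. The total length of the active slots is unchanged.

Next we transfer spares. A transfer shortens the donor and lengthens the recipient by the width of the spare. We use one of three plans, omitting any step that involves a donor that does not exist.

**Plan I.** The slot $J_1$ gives one spare to every other active slot.

**Plan II** (for $\theta\ge1/2+2s$). The slot $J_2$ gives one spare to every other active middle slot. The slot $J_1$ gives one spare to every other active slot that is not middle.

**Plan III** (for $\theta\ge1/2+2s$). Perform Plan II. Then $J_1$ gives $K$ further spares to $J_2$.

By Section 5.3, one spare makes up for any length that its recipient lost in the reassignment. In Plan III, the slot $J_2$ loses at most $K-1$ of its own spares and the width of one free pin. The $K$ spares it receives make up for this.

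So in Plans I and III, only $J_1$ can end up shorter than in the base schedule. In Plan II, only $J_1$ and $J_2$ can.

In every plan, only high slots change length, and their total length is preserved. The absolute changes sum to at most $K\nu+2\cdot3K\nu\le\rho$.

Our rows are the tray, the individual boundary pins, the individual transferred spares, and the remaining contents of each slot. There are at most $5K$ rows.

In the list restricted to free pins, these rows occupy at most $2K$ segments. The other pins are wider than $\nu$, marked, or boundary pins, so there are at most $2/\nu+3K^2+K$ of them. Each adds at most two segments. The total is at most $M$, so condition 1 of Theorem 8 holds.

### 5.5 Deforming the schedule

High slots are disjoint from all other slots and from the boundary pins. Define a continuous nondecreasing map $\phi$ on $[0,1]$ as follows. Put $\phi(0)=0$, give $\phi$ slope 1 outside the high slots, and let it map each high slot affinely onto an interval of its new length. Then $\phi(1)=1$ and $|\phi(x)-x|\le\rho$.

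For $t\in[0,1)$, put $t'=\max\{x:\phi(x)\le t\}$. Then $|t-t'|\le\rho$. Also, $t\in[\phi(x),\phi(y))$ if and only if $t'\in[x,y)$.

Let $L=C_1$ in Plans I and III, and let $L=C_1\cup C_2$ in Plan II. In Section 5.6 we choose a generic point $t_0$ and a set $G$ of beams covering it. Given these choices, schedule the beams and rows as follows.

- The beams of $G$ move to positions avoiding $(t_0-\lambda,t_0+\lambda)$.
- The beams of $L\setminus G$ keep their base positions.
- Every other beam, slot and boundary pin with base start $x$ starts at $\phi(x)$. Within a slot, the received spares come first, followed by its remaining contents.
- The tray starts at $t_0$.

The map $\phi$ has slope at least 1 along every beam outside $L$. So a piece of the third kind that now covers $t$ covered $t'$ in the base schedule. Apart from the tray, the new load at $t$ is therefore at most
$$\Pi(t')+\sigma(t)+e(t)+m(t)\le1+\delta+\sigma(t)+e(t)+m(t), \tag{4}$$
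where:

- $\sigma(t)=(h_{J'}-h_J)^+$ if $t$ is covered by a spare transferred from $J'$ to $J$, and $\sigma(t)=0$ otherwise;
- $e(t)$ is the total height of the beams of $L\setminus G$ that cover $t$ but not $t'$;
- $m(t)$ is the load of $G$ in its new position.

Suppose the tray covers $t$. Then $t$ and $t'$ are within $\lambda/2$ of $t_0$, so they lie in the same base pieces as $t_0$. Every transferred spare lies within $2\rho$ of the base start of its recipient. Hence $\sigma(t)=e(t)=m(t)=0$. The beams of $G$ are counted in $\Pi(t')$ but have moved away. So the load at $t$, including the tray, is at most
$$\Pi(t_0)-h(G)+\theta. \tag{5}$$

It remains to choose the plan, $\theta$, $t_0$ and $G$ so that (4) and (5) are both at most 3/2.

### 5.6 The four cases

We first record three facts.

(i) In every plan, $\sigma\le H_1-1/2-c$. Indeed, every donor has height at most $H_1$ and every recipient is upper.

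(ii) In Plans II and III, a spare given to a slot that is not middle yields $\sigma\le s$. Such a recipient is active, so its height is greater than $1-s$ or at least $H_1$.

(iii) If $t\in I$, then $t'\in[\mu,1-\mu]$. So the beams of $V$ contribute nothing to $e(t)$.

We also use $2\delta\le c$, $\;2\delta+4c\le s$, and $g_0-\delta\ge2s$.

**Case A: $r(C_1)\ge2c$.**

Use Plan I with $\theta=1/2+c$. Choose $t_0$ and a set $G\subseteq C_1$ removable at $t_0$ with $h(G)\ge2c$. Then (5) is at most $3/2+\delta-c$.

We have $e+m\le h(C_1)$. By (i) and (2), the bound (4) is at most
$$1+\delta+\bigl(H_1-\tfrac12-c\bigr)+(1+\delta-H_1)=\tfrac32+2\delta-c\le\tfrac32. \tag{6}$$

From now on assume $r(C_1)<2c$. By Lemma 9, the beams of $C_1\setminus V$ contribute at most $4c$ to $e(t)$, for every $t$.

**Case B: $J_2$ does not exist, or $H_2>1-10s$, or $J_2$ is disjoint from $[\mu,1-\mu]$.**

Take $t_0$, $g$, $G$ and the new positions of $G$ from Lemma 10. Use Plan III with $\theta=1/2+g-\delta$. Then (5) is at most 3/2.

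For $t\notin I$, we have $m(t)=0$ and $e(t)\le h(C_1)$, so (6) applies.

For $t\in I$, we have $e(t)\le4c$ by (iii), and $m(t)\le g$. There are three kinds of transfer.

- A transfer to a slot that is not middle gives $\sigma(t)\le s$, by (ii).
- A transfer from $J_2$ gives $\sigma(t)\le1-s-\theta$.
- A spare transferred from $J_1$ to $J_2$ can cover $t$ only if $t'\in J_2$. Then $J_2$ meets $[\mu,1-\mu]$, so $H_2>1-10s$ and $\sigma(t)\le10s$.

Since $\theta\le0.9$, we get $\sigma(t)\le1-s-\theta$ for all three kinds. So (4) is at most
$$1+\delta+(1-s-\theta)+4c+g=\tfrac32+2\delta+4c-s\le\tfrac32.$$

**Setup for the last two cases.** Now $J_2$ exists, meets $[\mu,1-\mu]$, and has $H_2\le1-10s$. Hence $V\subseteq C_2$, and the beams of $C_1\setminus C_2$ contribute at most $4c$ to $e(t)$.

Both cases use Plan II with some $\theta\ge1/2+2s$. By (ii), and since $H_2>1/2+2s$,
$$\sigma\le\max(s,H_2-\theta)\le H_2-\tfrac12-s.$$
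If $G\subseteq C_2$ or $m(t)=0$, then $e(t)+m(t)\le h(C_2)+4c$. In that situation, (2) shows that (4) is at most
$$1+\delta+\bigl(H_2-\tfrac12-s\bigr)+(1+\delta-H_2)+4c=\tfrac32+2\delta+4c-s\le\tfrac32. \tag{7}$$

**Case C: $r(C_2)\ge3s$.**

Put $\theta=1/2+2s$. Choose $t_0$ and a set $G\subseteq C_2$ removable at $t_0$ with $h(G)\ge3s$. Then (5) is at most $3/2+\delta-s$, and (7) applies for every $t$.

**Case D: $r(C_2)<3s$.**

Take $t_0$, $g$, $G$ and the new positions of $G$ from Lemma 10, and put $\theta=1/2+g-\delta$. Then (5) is at most 3/2. For $t\notin I$, we have $m(t)=0$, so (7) applies.

For $t\in I$, fact (iii) and Lemma 9 give $e(t)\le4c+6s$. Also $m(t)\le g$ and $\sigma(t)\le\max(s,H_2-\theta)\le1-10s-\theta$. So (4) is at most
$$1+\delta+(1-10s-\theta)+4c+6s+g=\tfrac32+2\delta+4c-4s\le\tfrac32.$$

The four cases are exhaustive, which proves Theorem 8. Together with Sections 3 and 4, this proves Proposition 3, and hence Theorem 1 and Corollary 2. ∎
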